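\documentclass[11pt]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist{topsep=2pt,itemsep=0pt,parsep=0pt}
\setlist[enumerate,1]{label=\roman*)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\tor}[2]{#1\langle #2\rangle}

\title{A Simpler Proof of the Flat Wall Theorem for Matching Minors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Giannopoulou and Wiederrecht proved that every huge matching wall in a bipartite graph either grasps a $K_{t,t}$-matching minor or contains an $r$-wall that is flat after the deletion of boundedly many vertices.
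We give a simpler proof.
It removes the long jumps by two applications of Menger's Theorem and uses nothing from the proof of the Directed Flat Wall Theorem.
It also makes the bounds polynomial: we delete at most $48t^8$ vertices and need a wall of order $\mathcal{O}(t^8(r+t^8))$.
\end{abstract}

\section{Introduction}

The Flat Wall Theorem of Robertson and Seymour \cite{RS} connects the Grid Theorem with the structure theorem for excluded minors.
Its modern proofs \cite{KTW,Chu} have three ingredients:
\begin{enumerate}
\item Many long jumps over a wall create a clique minor, and few can be removed with a small apex set.
\item Many local crosses create a clique minor as well.
\item A part of the wall without jumps and crosses is flat, by the \textbf{Two Paths Theorem}.
\end{enumerate}
Matching minors in bipartite graphs also have a grid theorem \cite{HRW} and a Two Paths Theorem \cite{GWtwo}, and Giannopoulou and Wiederrecht \cite{GW} proved the corresponding flat wall theorem.
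Alternating paths behave like directed paths, which makes the first ingredient much harder.
The bounds in \cite{GW} are at least exponential in $t$, and that paper closes by asking whether polynomial ones can be reached.

\paragraph{Our contribution}
We give a simpler proof of their theorem, with polynomial bounds.

\begin{theorem}\label{thm:main}
Let $t\geq1$ and $r\geq2$ be integers,\footnote{A $1$-wall is a cycle, and flatness is not defined for it.} $\alpha(t)=48t^8$, and $\rho(t,r)=600t^8(r+75t^8)$.
Let $B$ be a bipartite graph with a perfect matching $M$, and let $W$ be an $M$-conformal matching $\rho(t,r)$-wall in $B$ whose canonical matching is $M\cap E(W)$. Then
\begin{enumerate}
\item $B$ has a $K_{t,t}$-matching minor grasped by $W$, or
\item there are an $M$-conformal set $A\subseteq V(B)$ with $|A|\leq\alpha(t)$ and an $M$-conformal matching $r$-wall $W'\subseteq W-A$ that is $\Per(W')$-flat in $B$ with respect to $A$.
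\end{enumerate}
\end{theorem}

We import two substantial results, both of which \cite{GW} imports too: the structure theorem for Pfaffian braces, in whose terms flatness is defined, and the Two Paths Theorem for a $4$-cycle in a brace.
Neither concerns walls, apex sets or large matching minors.

\subsection{Organisation}
Section~\ref{sec:background} collects what we need about braces, Section~\ref{sec:flat} defines walls and flatness, and Section~\ref{sec:summary} outlines the argument.
Sections~\ref{sec:jumps} to~\ref{sec:crosses} contain its three steps, which are combined in Section~\ref{sec:proof}.

\subsection{Preliminaries}
The colour classes of a bipartite graph are called \emph{black} and \emph{white}.
A vertex set or subgraph of $G$ is \emph{conformal} if deleting its vertices leaves a graph with a perfect matching.
It is \emph{$M$-conformal} if $M$ contains perfect matchings of both it and the rest of $G$.

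Given a perfect matching $M$, we direct the edges of $M$ from white to black and all other edges from black to white.
All directed notions refer to this orientation, and we write \emph{$M$-directed} if the matching needs to be named.
Reversing a directed cycle yields the orientation of another perfect matching.
A graph on more than two vertices is \emph{matching covered} if and only if it is strongly connected.
The \emph{elementary components} of a graph are its non-trivial strong components and the edges of $M$ outside them.

A \emph{linkage} is a family of disjoint paths, each from a white to a black vertex, whose union is conformal.
Equivalently, these paths are all directed for some perfect matching.

\subsection{Earlier Proofs and Borrowed Ideas}
A directed jump can land on the wall and take off again, so destroying some jumps may expose others.
In \cite{GW} this is handled in exponentially many rounds.
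The argument uses two kinds of auxiliary digraphs, two tiers of coloured tilings, half-integral linkages, and a series of lemmas from the proof of the Directed Flat Wall Theorem \cite{GKKK}.
Hatzel et al.\ \cite{HKKW} recently adapted the same method to another directed flat wall theorem, and we know of no other approach to Theorem~\ref{thm:main}.
We allow paths to run through the wall from the start, so that a single round suffices (Lemmas~\ref{lem:fan} and~\ref{lem:manyfans}).

Several ideas are taken from elsewhere.
Reversing every second cycle of the wall, placing the roots of the model at one end, and inserting a $4$-cycle to obtain a cross come from \cite{GW}.
The relation between such crosses and flatness is developed further in \cite{GTW}.
A chain of subwalls with protected cores is used by Chuzhoy \cite{Chu}.
Shortening paths until they meet little of a wall is a familiar device; see \cite{BJU} for a recent undirected result of this kind.
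Our pockets are the sides of the trisums of \cite{RST,McC}, and we test planarity by the classical method of overlapping bridges.

\section{Matching Theoretic Background}\label{sec:background}

A \emph{bicontraction} contracts both edges at a vertex of degree two.
A \emph{matching minor} is obtained from a conformal subgraph by bicontractions.
A bipartite graph is \emph{Pfaffian} if it has no $K_{3,3}$-matching minor \cite{Lit}.

The following facts are standard \cite{LP,Lov}.
An edge cut of a matching covered bipartite graph is \emph{tight} if every perfect matching contains exactly one of its edges.
Each shore $Y$ of a tight cut is connected and has one more vertex of one colour, its \emph{majority}, than of the other.
All edges of the cut meet $Y$ in the majority.
Thus the matching edge is the only edge that crosses the cut in its direction.
Contracting $Y$ yields a matching covered matching minor.
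In a sequence of such contractions we discard parallel edges only at the end.

A \emph{brace} is a matching covered bipartite graph in which every tight cut has a shore of size one.
A brace on at least six vertices is $3$-connected.
It stays strongly connected when the ends of a matching edge are deleted, and it keeps a perfect matching when two black and two white vertices are deleted.
Adding edges between the colour classes of a brace yields a brace.

Let $G_1,\dots,G_\ell$ be bipartite graphs on more than four vertices, any two of which intersect exactly in the same conformal $4$-cycle $C$.
Their union, with any set of edges of $C$ deleted, is a \emph{$4$-cycle sum} if $\ell=2$ and a \emph{trisum} if $\ell=3$.

\begin{theorem}[\cite{RST,McC}]\label{thm:rst}
For a brace $G$ other than the Heawood graph the following are equivalent: $G$ is Pfaffian; $G$ can be built from planar braces by $4$-cycle sums; $G$ can be built from planar braces by trisums.
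\end{theorem}

The planar braces of a construction by trisums are called \emph{summands} of $G$.
The Heawood graph has $14$ vertices and no $4$-cycle, and will never occur below.

\begin{lemma}[\cite{McC}]\label{lem:parts}
If two bipartite graphs intersect exactly in a $4$-cycle and their union is a brace, then both are braces.
\end{lemma}

\begin{theorem}[Two Paths Theorem, \cite{GWtwo}]\label{thm:twopaths}
A brace with a $4$-cycle $a_1b_1a_2b_2$ is non-Pfaffian if and only if it has an $a_1$-$a_2$-path and a $b_1$-$b_2$-path that are disjoint and whose union is conformal.
\end{theorem}

\paragraph{Pockets}
Let $G$ be a brace, let $X$ consist of two black vertices $a_1,a_2$ and two white vertices $b_1,b_2$, and let $C_X$ be the $4$-cycle on $X$.
A union $U$ of components of $G-X$ has a perfect matching, and $\tor{G}{U}:=G[U\cup X]\cup C_X$ is a brace by Lemma~\ref{lem:parts}.
In particular, every vertex of $X$ has a neighbour in every component of $G-X$.

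\begin{definition}[Pocket]
The set $U$ is a \emph{pocket} with \emph{boundary} $X$ if it consists of at least two, but not all, components of $G-X$ and $\tor{G}{U}$ is Pfaffian.
\emph{Reducing} $U$ means passing to the brace $(G-U)\cup C_X$.
\end{definition}

By Theorem~\ref{thm:rst}, reducing a pocket of a non-Pfaffian brace yields a non-Pfaffian brace.

We often use the following exchange argument.
If $Y-z$ and $Y-z'$ both have perfect matchings, then their symmetric difference contains a $z$-$z'$-path whose complement in $Y$ has a perfect matching.
With Theorem~\ref{thm:twopaths} this gives:

\begin{observation}\label{obs:nocross}
If $\tor{G}{U}$ is Pfaffian and $R$ is an $a_1$-$a_2$-path with interior in $U$, then at most one of $(U\setminus V(R))+b_1$ and $(U\setminus V(R))+b_2$ has a perfect matching.
\end{observation}

\begin{lemma}\label{lem:lift}
Let $G_1$ arise from $G$ by contracting a shore $Y$ of a tight cut or by reducing a pocket $U$.
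For every linkage in $G_1$ there is a linkage in $G$ joining the same pairs of ends.
If the contracted vertex is an end, it may be replaced by any majority vertex of $Y$.
\end{lemma}

\begin{proof}
Add matching edges to the linkage as further paths, so that it covers $G_1$.
Each majority vertex $z$ of $Y$ is joined to the matching edge of the cut by a directed path within $Y$, so $Y-z$ has a perfect matching.
The exchange argument now settles the first case.

In the second case we may assume that at most two edges of $C_X$ are used, since a path of three such edges can be replaced by its middle edge and the fourth edge.
Give each used edge $ab$ its own component $U'\subseteq U$, and let $u\in U'$ be a neighbour of $a$.
As $\tor{G}{U'}$ is a brace, $U'-u+b$ has a perfect matching, and so does $U'$.
The exchange argument yields an $a$-$b$-path through $U'$ that replaces $ab$.
\end{proof}

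Suppose that for every set $X$ of four vertices one component of $G-X$ has been declared \emph{main}.
A pocket is \emph{small} if it avoids the main component for its boundary.

\begin{lemma}\label{lem:star}
Let $G$ be a Pfaffian brace other than the Heawood graph, with any choice of main components.
Then there are disjoint small pockets, none of which meets the boundary of another, such that reducing all of them yields a summand of $G$.
\end{lemma}

\begin{proof}
Consider a construction of $G$ by trisums.
The three parts of the last trisum are Pfaffian braces by Lemma~\ref{lem:parts} and Theorem~\ref{thm:rst}.
Every $4$-cycle of $G$ lies in one part.
Otherwise, up to swapping colours, some part $\tor{G}{U}$ contains a path $a_1ua_2$ with $u\in U$.
Deleting this path and either $b_j$ from that brace leaves a perfect matching, contrary to Observation~\ref{obs:nocross}.

By induction, the summands and the $4$-cycles of the trisums are therefore the nodes of a tree decomposition of $G$ in which every $4$-cycle is adjacent to three summands.
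Let every $4$-cycle point to the branch that contains its main component.
Some summand $S$ is pointed to by all its neighbours.
For each neighbour $C_X$ let $U$ be the set of vertices outside $X$ in its other two branches.
The union of all summands is a brace built by trisums, and so is Pfaffian.
Hence its conformal subgraph $\tor{G}{U}$ is Pfaffian.
So these sets $U$ are small pockets, and reducing them leaves $S$.
\end{proof}

\section{Walls and Flatness}\label{sec:flat}

\begin{definition}[Wall]
A \emph{wall} $H$ in a graph with a perfect matching $M$ is the union of disjoint directed cycles $Q_1,\dots,Q_n$, its \emph{columns}, and disjoint directed paths $R_0,\dots,R_{h-1}$, its \emph{rows}, where $n\geq2$ and $h\geq4$ is even, such that
\begin{itemize}
\item every row meets every column in a path, and meets $Q_1$ and $Q_n$ only in its ends,
\item the rows appear on every column in the cyclic order of their indices, and
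\item odd rows visit $Q_1,\dots,Q_n$ in this order, from \emph{left} to \emph{right}, and even rows in the reverse order.
\end{itemize}
Its \emph{perimeter} is $\Per(H)=Q_1\cup Q_n$.
A \emph{slice} is the wall formed by some consecutive columns and the parts of all rows between them.
\end{definition}

An $M$-conformal matching $k$-wall whose canonical matching lies in $M$ is a wall with $k$ columns and $2k$ rows.\footnote{One of the descriptions in \cite{GW} gives $4k$ rows. Our proof works for that convention too; one selects $4r$ instead of $2r$ rows at the end.}
The \emph{branch vertices} of $H$ are those of degree three, and its \emph{segments} are the paths between them.
A segment joining two columns is a \emph{rung}.
All segments have odd length, so $H$ is a \emph{bisubdivision} of a cubic bipartite planar graph $J$.
Every edge cut of $J$ with at most three edges has a shore of size one, so $J$ is a brace.
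A subgraph of $H$ is \emph{bare} in $G$ if all edges of $G$ incident with its vertices belong to $H$.

Suppose $H\subseteq G$ has at least five rows and five columns, and $|X|=4$.
Then all rows and columns that avoid $X$ lie in one component of $G-X$, and we declare it to be the main component.

A \emph{model} of $K_{t,t}$ is a conformal subgraph made of disjoint trees, one for each vertex, and internally disjoint odd paths between them, one for each edge.
In each tree the vertices of one colour have degree two, and the paths end at vertices of the other colour.
The wall $W$ \emph{grasps} the model if, for some perfect matching $M'$, the model is $M'$-conformal and those of its paths that are $M'$-conformal lie in $W$.

A \emph{remnant} of $H$ is a graph obtained from $H$ by tight cut contractions that still has $J$ as a brace.
Our remnants will be bisubdivisions of $J$, and hence walls again.
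A \emph{host} of $H$ in $G$ is a brace, obtained from $G$ by tight cut contractions, that contains a conformal remnant of $H$.

\begin{definition}[Flatness, \cite{GW}]\label{def:flat}
Let $A\subseteq V(B)$ be conformal, let $H$ be a conformal wall in $B-A$, and let $P=\Per(H)$.
A \emph{$P$-base} of $H$ is a matching covered subgraph of $B-A$ that contains $H$ and arises by adding edges to $K\cup P$, where $K$ is a union of elementary components of $B-A-P$.
The wall $H$ is \emph{$P$-flat in $B$ with respect to $A$} if for some $P$-base $G$
\begin{enumerate}
\item $H$ has a Pfaffian host in $G$, and
\item some summand of this host contains a conformal remnant of $H$ whose two perimeter cycles bound faces of the summand.
\end{enumerate}
\end{definition}

In \cite{GW} the base is written as $K\cup P$, and the edges that connect its parts are not specified.
One might want to take all of them.
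Then chords of the perimeter have to be tolerated, because even in a planar brace a column can have chords on both sides.
With this proviso our proof covers that reading too.

\begin{theorem}\label{thm:induced}
In the second outcome of Theorem~\ref{thm:main}, flatness is witnessed by a base $G_0$ with the following property.
Every graph $G$ with $G_0\subseteq G\subseteq B[V(G_0)]$ satisfies i) and ii) of Definition~\ref{def:flat}, except that chords of the two perimeter cycles may be drawn in their faces.
\end{theorem}

\section{An Outline of the Proof}\label{sec:summary}

We choose many slices of $W$ that are far apart and call them zones.
\begin{enumerate}
\item By Menger's Theorem, the middle of a zone either sends many disjoint paths to different places of the wall, or reaches only few places once a few vertices are deleted.
In both cases only few places are involved, so many zones do not interfere with each other.
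Many such zones of the first kind yield $K_{t,t}$.
Otherwise many zones are disjoint from each other, together with everything attached to their middles.
\item If one of these zones has a Pfaffian host, it contains a flat wall.
\item A zone with a non-Pfaffian host can swap two paths while letting others pass, and many such zones yield $K_{t,t}$.
\end{enumerate}
In the third step the cross must leave room for the passing paths.
This is arranged by showing that a non-Pfaffian host is already non-Pfaffian near a bounded number of rows.

\section{Step 1: Long Jumps}\label{sec:jumps}

From now on $m=t^2$.

\paragraph{Rooms}
Let $H$ be a wall whose numbers of columns and rows are divisible by $2$ and $4$ respectively.
Let $N$ be the perfect matching obtained from $M$ by reversing all even columns.
The columns $Q_{2p-1},Q_{2p}$ and the rows $R_{4q},R_{4q+3}$ enclose an $N$-directed cycle, the \emph{room} $(p,q)$.
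We say that it lies in \emph{tower} $p$ and on \emph{floor} $q$.
Floors are counted cyclically.

The rooms $(p,q)$ and $(p+1,q)$ are joined in both directions by rungs of $R_{4q+1}$ and $R_{4q+2}$.
The rooms $(p,q)$ and $(p,q+1)$ are joined in both directions by subpaths of $Q_{2p-1}$ and $Q_{2p}$.
These paths are the \emph{links}.
They make the rooms the vertices of an undirected cylindrical grid $\Gamma$.
Disjoint paths of $\Gamma$ can be followed, in either direction, by disjoint $N$-directed paths.

We partition $V(H)$ into \emph{tiles}.
The tile $(p,q)$ contains the vertices of $Q_{2p-1}$ and $Q_{2p}$ from the first vertex of $R_{4q}$ up to, but excluding, the first vertex of $R_{4q+4}$, in the direction given by $M$.
It also contains the inner vertices of the rungs whose left end is among these vertices.

For a set $\Delta$ of rooms let $H[\Delta]$ consist of these rooms, the links between them, and all rungs with both ends on those rooms and links.
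The following is immediate.

\begin{observation}\label{obs:rooms}
The graph $H[\Delta]$ lies within the tiles of $\Delta$.
It contains the tile of every room of $\Delta$ whose at most eight surrounding rooms belong to $\Delta$.
If $\Delta$ is connected in $\Gamma$, then $H[\Delta]$ is strongly connected with respect to $N$.
\end{observation}

\paragraph{The model of $K_{t,t}$}
We will choose which floor is numbered $0$, and call the floors $-2m,\dots,m$ the \emph{band}.
Let $\Theta$ be the set of rooms in the towers $1,\dots,t$ on the floors $-m,\dots,m$.

\begin{lemma}\label{lem:roots}
Suppose that for every permutation $\pi$ of $\{1,\dots,m\}$ there are a perfect matching that agrees with $N$ on $H[\Theta]$ and $m$ disjoint directed paths, the $j$th from room $(t,j)$ to room $(t,-\pi(j))$, that meet $H[\Theta]$ only in their ends.
Then $H$ grasps a model of $K_{t,t}$.
\end{lemma}

\begin{proof}
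For $1\leq a\leq t$ let $T_a$ be the subtree of $\Gamma$ that runs in tower $t+1-a$ from floor $1$ to floor $at$, and on each of the floors $(a-1)t+1,\dots,at$ from there to tower $t$.
Let $T'_a$ be its reflection in floor $0$.
These $2t$ trees are disjoint.
Choose $\pi$ such that for all $a,b$ one path $L_{ab}$ leads from $T_a$ to $T'_b$.

Take a directed path from $T'_a$ to $T_a$ through the room $(t+1-a,0)$, and on it a matching edge $e_a$ of that room.
In the union of this path and $H[T_a]$ take a minimal out-arborescence from the head of $e_a$ to the first vertices of all $L_{ab}$ with $b\neq a$.
Its root and leaves are black, and its white vertices have degree two.
Symmetrically, take an in-arborescence from the last vertices of the $L_{ba}$ to the tail of $e_a$.
The $2t$ arborescences, the edges $e_a$, and the paths $L_{ab}$ with $a\neq b$ contain the matching edge of each of their vertices.
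They form a model whose conformal paths are the edges $e_a\in E(H)$.
\end{proof}

Our paths will leave $\Theta$ on the floors $1,\dots,m$ and return on the floors $-m,\dots,-1$.
On the way out we can \emph{shift} them to any floors $1\leq q_1<\dots<q_m$ that come before floor $-m$ in the cyclic order.
This takes $m$ towers: the $j$th path changes floors in the $(m+1-j)$th of them.
Shifting back is symmetric.
To bring one path, or two consecutive ones, to prescribed floors outside the band, we leave the earlier paths where they are and move the later ones to the floors $-2m,\dots,-m-1$.

\paragraph{Zones}
Now let $B$, $M$ and $W$ be as in Theorem~\ref{thm:main}, and put $k=12m^2$ and $r'=\max\{r,5\}$.
The wall $W$ has $300m^4(r+75m^4)$ towers and as many floors.
So we can fix $3m^2(8k+1)$ slices, the \emph{zones}, each consisting of $r'+2m+6$ towers, with at least $60m^4$ towers between any two of them and at both ends of $W$.
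The \emph{core} of a zone is the slice formed by its middle $r'$ towers.
The remaining vertices of the zone form its \emph{fence}.
Cores and fences are both $M$-conformal and $N$-conformal.

An \emph{out-fan} of a zone $Z$ consists of $k$ $N$-directed paths from the core to $W-Z$.
Apart from their first vertices, they are disjoint from $Z$ and from each other.
They end in $k$ distinct tiles and meet no other tile outside $Z$.
\emph{In-fans} are defined with the directions reversed.

\begin{lemma}\label{lem:fan}
If a zone $Z$ has no out-fan, then there are an $M$-conformal set $A_Z$ of at most $2k$ vertices outside $Z$ and a set of at most $2k$ tiles with the following property.
These tiles contain $A_Z\cap V(W)$, and every vertex of $W-Z$ that can be reached from the core by an $M$-directed path avoiding $A_Z$ and the fence.
\end{lemma}

\begin{proof}
Delete the fence, orient the graph by $N$, and identify the core to one vertex $\sigma$.
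For every tile add a sink, with edges from all vertices of that tile outside $Z$.
Suppose there are $k$ paths from $\sigma$ to the sinks that share only $\sigma$, and choose them with minimum total length.
They meet no tile whose sink is unused, so they give an out-fan.
Hence, by Menger's Theorem, a set $T\not\ni\sigma$ of fewer than $k$ vertices separates $\sigma$ from the sinks.

It remains to pass from $N$ to $M$.
In $B$ minus the fence, let $Y$ be the set of black vertices reached from the core by $N$-directed paths avoiding $T$, and let $Y'$ be the neighbourhood of $Y$.
Each vertex of $Y'$ lies in $T$ or is matched by $N$ into $Y\cup T$, so $|Y'|<|Y|+k$.
Outside $Z$, the set $Y\cup Y'$ meets only tiles that contain a vertex of $T$ or whose sink is in $T$.
There are fewer than $k$ such tiles.

The matching $M$ maps $Y$ onto a set $M(Y)\subseteq Y'$.
Let $A_Z$ consist of the fewer than $k$ vertices of $Y'\setminus M(Y)$ and their partners in $M$.
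The set $Y\cup M(Y)$ contains the core, and every $M$-directed edge leaving it ends in $A_Z$ or in the fence.
The partners account for fewer than $k$ further tiles.
\end{proof}

We say that $Z$ \emph{marks} the $k$ end tiles of a fixed out-fan if it has one, and the tiles of Lemma~\ref{lem:fan} otherwise.
Swapping the colours reverses all edges and preserves rooms and links, so we can do the same for in-fans.
In total $Z$ marks at most $4k$ tiles.
Zones are \emph{independent} if none of them marks a tile in a tower of another.

\begin{lemma}\label{lem:manyfans}
If $m$ independent zones all have out-fans, or all have in-fans, then $W$ grasps a model of $K_{t,t}$.
\end{lemma}

\begin{proof}
By symmetry we consider out-fans.
Their paths have at most $2mk$ ends, so we can choose the band at distance at least two from the floors of all these ends.
The \emph{inner part} of one of the $m$ zones consists of its towers other than the first two and the last two.
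Obtain $\Omega$ from the set of all rooms by removing $\Theta$, the floors $0,\dots,m$, and the rooms of the inner parts that are not on the floors $-m,\dots,-1$.
If a fan path ends in a tile, then its room and the surrounding rooms belong to $\Omega$.

Let $F$ be the union of $W[\Omega]$ and the fans, where the first vertices of the $i$th fan are identified to a vertex $\sigma_i$.
Let $x_j$ be the first vertex of the link from $(t+1,-j)$ to $(t,-j)$.
We claim that $F$ has $m$ disjoint directed paths from $\{\sigma_1,\dots,\sigma_m\}$ to $\{x_1,\dots,x_m\}$.

Let $T$ be a set of fewer than $m$ vertices, and choose $\sigma_i\notin T$.
Call a tile, floor or tower \emph{hit} if it meets $T$.
Among the $12m^2$ paths of the $i$th fan,
\begin{itemize}
\item fewer than $m$ meet $T$,
\item fewer than $9m$ end in a hit tile or in a tile surrounding one, and
\item fewer than $m^2$ end in a tile whose floor and tower are both hit.
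\end{itemize}
Take any other path.
By Observation~\ref{obs:rooms} it continues in $F-T$ to the room of its last tile.
The stretch of towers outside the inner parts that contains this room has an unhit tower to the right of $\Theta$.
We reach that tower along unhit floors and towers, follow it to an unhit floor $-j$ with $1\leq j\leq m$, and follow this floor to $x_j$.
So $T$ is not a separator, and the claim follows from Menger's Theorem.

Now let $\pi$ be given, and send $m$ paths to the right on the floors $1,\dots,m$.
Consider the zone whose path in $F$ ends in $x_{\pi(j)}$, and let $v$ be the first vertex of that path in $B$.
In the first $m$ towers of the inner part, shift the $j$th path to the floor of $v$, and lead it to $v$ by Observation~\ref{obs:rooms}.
In the last $m$ towers, shift the remaining paths back.
This routing uses only tiles of rooms outside $\Omega$.
By independence and the choice of the band, the fans meet these tiles only in their first vertices.
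So Lemma~\ref{lem:roots} applies.
\end{proof}

\section{Step 2: Walls in Pfaffian Braces}\label{sec:pfaffian}

In this section we follow a wall through tight cut contractions and reductions of pockets.
Let $P$ be a union of columns and $Q$ another column.
A vertex $z$ is \emph{tied} to $Q$ if some directed path avoiding $P$ leads from $z$ to $Q$ or from $Q$ to $z$.
We call $(G,H)$ \emph{clean} if every edge of $G$ outside $H$ lies on a directed cycle that avoids $\Per(H)$.
In that case the perimeter is bare.

\begin{lemma}\label{lem:host}
Let $H$ be a wall in a matching covered graph $G$.
Every tight cut has a shore $Y$ with at most one branch vertex of $H$, and contracting $Y$ turns $H$ into a remnant that is a bisubdivision of $J$.
This contraction preserves cleanness.
The image of a vertex tied to $Q$ is tied to $Q$ or lies on $P$.
\end{lemma}

\begin{proof}
The cubic bipartite graph $J$ is the union of three perfect matchings, and hence so is $H$.
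So the cut has at most three edges in $H$, and $Y$ exists.
If $Y$ meets $H$, then $Y\cap V(H)$ is a shore of a tight cut of $H$.
It is therefore a path of even length inside a segment, or consists of a branch vertex and three paths from it whose lengths have the same parity.
This parity is even, since the colours differ by only one.
So all segments remain odd.

If $Y$ meets $P$, then $P$ uses the matching edge of the cut.
A directed path or cycle avoiding $P$ then cannot both enter and leave $Y$; in particular $Q$ avoids $Y$.
This gives the last two assertions.
\end{proof}

Repeating these contractions yields a host of $H$.
We say that $G$ is \emph{Pfaffian along $H$} if a host obtained in this way is Pfaffian.

\begin{observation}\label{obs:hereditary}
Let $G$ be Pfaffian along $H$, and let $G'\subseteq G$ be an $M$-conformal matching covered graph containing a wall $H'\subseteq H$.
Then $G'$ is Pfaffian along $H'$.
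\end{observation}

Indeed, tight cuts of $G$ restrict to tight cuts of $G'$.
The same contractions thus turn $G'$ into a conformal subgraph of a Pfaffian brace, and further contractions keep it Pfaffian.

\begin{lemma}\label{lem:remnant}
Let $H$ be a wall in a brace $G$, and let $U$ be a pocket with boundary $X$ such that the edges of $H$ with an end in $U$ form a forest.
Then $(G-U)\cup C_X$ contains a conformal remnant of $H$ that is a bisubdivision of $J$ and agrees with $H$ outside $U\cup X$.
\end{lemma}

\begin{proof}
As long as some vertex of $H$ in $U$ has degree two in $H$ and an $H$-neighbour in $U$, bicontract it in $H$.
If a vertex of $X$ is involved, the new vertex takes its name.
Let $F$ be the forest on the vertices of $H$ that remain in $U$.
A vertex of degree at most one in $F$ is adjacent to both vertices of $X$ of the other colour.
So there is at most one such vertex of each colour.
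Any further vertex of $F$ would be an inner vertex of a path between these two, and its third edge, which goes to $X$, would close a cycle.
Hence $F$ has at most one vertex of each colour.

If $F$ has two vertices, then $X\subseteq V(H)$, so $M$ matches $U\setminus V(H)$ within itself.
Undoing the bicontractions gives two paths as in Theorem~\ref{thm:twopaths} in the Pfaffian brace $\tor{G}{U}$, which is impossible.
If $F$ is a single vertex $u$, say white, then $U\setminus V(H)$ has a surplus of black vertices.
So $M$ matches a white vertex $b\in X\setminus V(H)$ into $U$, and we let $b$ take the place of $u$.

The resulting wall lies in $(G-U)\cup C_X$.
The edges of $M$ that avoid $H$ and $U$ cover all other vertices except a balanced subset of $X$, which can be matched in $C_X$.
\end{proof}

\begin{lemma}\label{lem:bare}
Let $H$ be a wall with at least five rows and five columns in a brace, and suppose its perimeter is bare.
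If $U$ is a small pocket with boundary $X$, then $U\cup X$ avoids $\Per(H)$ and contains no cycle of $H$.
\end{lemma}

\begin{proof}
A perimeter vertex in $X$ has degree three, and two of its edges go to $U$.
So if $U\cup X$ meets a perimeter cycle $Q$, then $U$ contains a vertex $u$ of $Q$.
Every row that meets $U$ also meets $X$, so $Q\not\subseteq U\cup X$.
Hence the maximal subpath of $Q$ in $U$ through $u$ has two distinct neighbours $x,x'\in X$ on $Q$.
The second edge from $x$ to $U$ shows that the row ending in $x$, or in the next vertex of $Q$, meets $U$.
The same holds for $x'$.
With the row ending in $u$ we have three rows, each of which contains a vertex of $X$ outside $Q$.
Thus $|X|\geq5$, a contradiction.

A cycle in $U\cup X$ now misses the perimeter and a row $R$ that avoids $X$.
So it encloses a face of $H$ with six branch vertices.
From this face six paths lead to $R$, in both directions along three consecutive columns, and they are disjoint outside $R$.
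All of them meet the cycle and one avoids $X$, although $R$ lies in the main component.
This is a contradiction.
\end{proof}

\begin{lemma}\label{lem:summand}
Let $G$ be Pfaffian along a wall $H$ with at least five columns.
Let $H'\subseteq H$ be a wall with the same columns, and let $P$ be a union of columns.
Suppose that every cycle of $H'$, and every segment of $H'$ in $P$, meets at least five rows of $H$.
Then the Pfaffian host has a summand $S$ containing a conformal remnant of $H'$ with the following properties, where a tilde denotes the corresponding part of the remnant.
\begin{enumerate}
\item For every column $Q$, the cycle $\widetilde Q$ contains the image of a vertex of $Q$.
\item If $y\in V(S-\widetilde P)$ is the image of a vertex tied to a column $Q$, then $y$ and $\widetilde Q$ lie in the same component of $S-\widetilde P$.
\item If $(G,H)$ is clean and $P=\Per(H)$, then $\widetilde P$ has no chord in $S$.
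\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:host} we may assume that $G$ is the host.
Take the pockets of Lemma~\ref{lem:star}.
Every cycle of $H'$ and every segment of $H'$ in $P$ meets all main components.
So we can reduce the pockets one by one with Lemma~\ref{lem:remnant}, always bicontracting vertices of $P$ first.
Every column has a vertex outside all pockets, which gives i).
Assertion iii) follows from Lemma~\ref{lem:bare}.

For ii) choose $y'$ on $Q$ outside all pockets; we may assume $y'\neq y$.
Some directed path in $G-P$ joins $y$ and $y'$.
Its symmetric difference with $M\setminus E(P)$ covers $y$ and $y'$ an even number of times, and every other vertex outside $P$ exactly once.
We show that a multiset $E$ of edges avoiding $P$ with this property exists after each reduction.
This suffices: all components of $S-\widetilde P$ have even order, so by parity $y$ and $y'$ lie in the same one.

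Let $U$ be the next pocket and $X$ its boundary.
A \emph{passage} is a subpath of $P$ with ends in $X$ and non-empty interior in $U$.
It has at most one inner branch vertex.
So it shrinks to an edge of $C_X$ if its ends have different colours.
If all passages are like this, then $P$ gains no vertex and $U\setminus V(P)$ is balanced.
The edges of $E$ that meet $U$ then have equally many black and white ends in $X$, and we replace them by edges of $C_X$ between these ends.

Otherwise some passage $R$ joins, say, $a_1$ and $a_2$.
It becomes a path $a_1ba_2$ with $b\in X\setminus V(P)$, and $b$ is the only vertex that $P$ gains.
Moreover, $M$ matches $b$ into $U$.
Either $b$ was chosen like this in Lemma~\ref{lem:remnant}, or $b$ is the end of an even subpath of a rung that starts on $R$ with an edge outside $M$.
The set $U\setminus V(P)$ has one more black than white vertex, so $E$ and $M$ each have exactly one edge from it to $X$.
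If the edge of $E$ ended in the other white vertex of $X$, then $R$ would be the only passage, contrary to Observation~\ref{obs:nocross}.
So it ends in $b$, and we simply delete the edges of $E$ that meet $U$.
\end{proof}

\section{Step 3: Crosses}\label{sec:crosses}

Let $H$ be a wall in $G$ that is divided into rooms.
In each room of the first and the last tower fix a white \emph{entry} and a black \emph{exit} on the perimeter.
Let $I$ be a non-empty interval of floors, each labelled `left' or `right'.
The floors outside $I$ are linearly ordered.
A \emph{cross beside $I$} is a linkage in $G$ from entries to exits that consists of
\begin{itemize}
\item for each floor of $I$, a path between its two outer rooms in the direction of its label, and
\item two paths from the first to the last tower, with ends on floors outside $I$, such that the path that starts on the earlier floor ends on the later one.
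\end{itemize}

\begin{lemma}\label{lem:cross}
Let $G$ be matching covered and $(G,H)$ clean, where $H$ has at least $3$ towers and $200$ floors.
If $G$ is not Pfaffian along $H$, then there is a set of at most $141$ floors such that $G$ has a cross beside every labelled interval that avoids this set.
\end{lemma}

\begin{proof}
An end of a linkage can be moved along a bare segment that contains no other end, to any vertex of the same colour, by shortening or prolonging its path.
So we may assume that all entries and exits are branch vertices.
Pass to a host, and reduce small pockets as long as there are any.
By Lemmas~\ref{lem:host}, \ref{lem:remnant} and~\ref{lem:bare} the wall survives with a bare perimeter, and by Lemma~\ref{lem:lift} crosses can be lifted.
Hence we may assume that $G$ is a non-Pfaffian brace without small pockets.
We orient it by $N$.

A \emph{jump} is a directed path with both ends, but no edge and no inner vertex, in $H$.
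Suppose a jump leads from floor $q$ to a floor $q'$ at distance at least four.
Exclude $q$, $q'$ and the floors next to them.
By Observation~\ref{obs:rooms} one path can run from the left entry on floor $q$, through the jump, to the right exit on floor $q'$, meeting $H$ only on these six floors.
A second path runs along a floor in between, and the others run along the floors of $I$.
This is a cross.
So we may assume that the ends of every jump are at most three floors apart.

Choose a forest of directed paths leading from all vertices outside $H$ to $H$.
Let $\lambda(v)$ be the floor on which the path from $v$ ends; for $v\in V(H)$ this is the floor of its tile.
Every \emph{fibre} $\lambda^{-1}(q)$ is connected and contains a row.
If $uv$ is a directed edge outside $H$, and $x$ is the last vertex of $H$ on a directed path from $H$ to $u$, then $\lambda(u)$ and $\lambda(v)$ are both within three of $\lambda(x)$.
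So $\lambda$ changes by at most six along any edge.
Let $V_d(q)$ be the union of the fibres of $q-d,\dots,q+d$.

\begin{claim}\label{cl:local}
For some floor $q$ the graph $G_q=G[V_{10}(q)]$ is not planar.
\end{claim}

Suppose otherwise, and fix plane drawings of all $G_q$.
Call the faces of $H$ other than the two perimeter faces \emph{bricks}.
A brick that meets one of the floors $q-2,\dots,q+2$ is an induced non-separating cycle of $H\cap G_q$, so it bounds a face of that graph.
As the perimeter is bare, a bridge of $H\cap G_q$ in $G_q$ with an attachment in $V_1(q)$ is drawn in a brick.
Each of its inner vertices is joined to an attachment within its fibre.
So the bridge lies in $V_2(q)$ and is an entire $H$-bridge of $G$.

Thus every $H$-bridge with an attachment in $V_1(q)$ is drawn in a brick in $G_q$.
The attachments determine this brick unless they all lie on one segment.
For each segment we fix a floor $q$ that it meets, and let the drawing of $G_q$ decide for all bridges attached only to that segment.
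Two bridges assigned to the same brick are attached only to two different segments, one each, or appear together in that brick in some $G_q$.
So they do not overlap.
Hence $G$ is planar and therefore Pfaffian, a contradiction.\hfill$\blacksquare$

\medskip
Fix such a floor $q$, write $V_d=V_d(q)$, and let $I$ avoid the floors $q-70,\dots,q+70$.
Let $\Delta$ be the set of rooms on the floors outside $I$, and let $G'$ be the strong component of $G-H[I]$ that contains $H[\Delta]$.
Let $s_1$ and $t_1$ be the left entry and the right exit on the first floor of $\Delta$, and $s_2$ and $t_2$ those on its last floor.
It suffices to find a linkage in $G'$ that joins $s_1$ to $t_2$ and $s_2$ to $t_1$.

Obtain $G''$ from $G'$ by adding a new matching edge $uu'$, with $u$ white, and the edges $t_1u$, $t_2u$, $u's_1$, $u's_2$ and $t_2s_2$.
Put $D=V_{50}\cup\{u,u'\}$.

\begin{claim}\label{cl:robust}
For every matching edge $e$ of $G''$, the set $D\setminus V(e)$ lies in one strong component of $G''-V(e)$.
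\end{claim}

Let $e\neq uu'$.
Deleting $V(e)$ destroys at most one vertex or one edge of the grid $\Gamma$.
So the rooms of $\Delta$ that avoid $e$ lie in one strong component $T$, which also contains $u$ and $u'$.
By Observation~\ref{obs:rooms}, $T$ contains all tiles on the floors $q-69,\dots,q+69$, except for at most four consecutive floors.

Let $v\in V_{50}\setminus V(e)$.
As $G$ is a brace, $G-V(e)$ has a directed path from $v$ to floor $q+70$.
Its first vertex in $H$ lies in $V_{56}$, and its consecutive vertices in $H$ are at most three floors apart.
So it meets $T$ before it meets $H$ outside $V_{69}$.
In the same way $v$ is reached from $T$, and thus $v\in T$.
In particular $V_{50}\subseteq V(G')$, which settles the case $e=uu'$.\hfill$\blacksquare$

\medskip
By Claim~\ref{cl:robust}, a non-trivial tight cut of $G''$ with matching edge $e$ has a shore $Y$ with $Y\cap D\subseteq V(e)$.
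Since $G'$ is strongly connected, $e\neq uu'$, so $u,u'\notin Y$.
Contract $Y$ onto the end of $e$ in $Y$.
This preserves Claim~\ref{cl:robust}.
As $Y$ is connected, it does not affect a vertex of $D$ all of whose neighbours lie in $D$.
By repetition we obtain a brace $L$ in which every vertex of $V_{44}$ has the same neighbours as in $G$.

\begin{claim}
The brace $L$ is not Pfaffian.
\end{claim}

For a set $X$ of four vertices, the fibres in $V_{44}$ that avoid $X$ are joined by a piece of a column that avoids $X$.
Declare their component of $L-X$ to be main.
Any other component meets at most four of these fibres, namely those that meet $X$.
So if a component of a small pocket $U$ meets $V_{10}$, then it lies in $V_{28}$.
Then $X\subseteq V_{34}$ and, as all components are adjacent to $X$, also $U\subseteq V_{34}$.
But then $U$ is a small pocket of $G$, and there is none.
If $L$ were Pfaffian, Lemma~\ref{lem:star} would therefore give a summand containing $G_q$, contrary to Claim~\ref{cl:local}.\hfill$\blacksquare$

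\medskip
Since $L$ is $3$-connected, $u$ and $u'$ still have degree three, so the images of $s_1,s_2,t_1,t_2$ are distinct.
Apply Theorem~\ref{thm:twopaths} to the $4$-cycle $uu's_2t_2$ of $L$.
The path from $u'$ to $t_2$ starts with $u's_1$, and the path from $u$ to $s_2$ starts with $ut_1$.
Deleting $u$ and $u'$ leaves a linkage that joins $s_1$ to $t_2$ and $s_2$ to $t_1$.
The contracted cuts restrict to tight cuts of $G'$, so Lemma~\ref{lem:lift} lifts it to $G'$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:induced}]
Assume that $W$ grasps no model of $K_{t,t}$.

\paragraph{The apex set}
Join two zones if one marks a tile in a tower of the other.
This graph has an orientation with out-degrees at most $4k$, so it is $(8k+1)$-colourable.
Hence there are $3m^2$ independent zones.
By Lemma~\ref{lem:manyfans}, they include $m^2$ zones $Z_1,\dots,Z_{m^2}$ with neither an out-fan nor an in-fan.
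Let $A$ be the union of their sets from Lemma~\ref{lem:fan}, for both directions.
Then $A$ is $M$-conformal, avoids all $Z_i$, and has at most $4km^2=48t^8$ vertices.

These zones mark at most $48m^4$ tiles.
Form a wall $W^*\subseteq W$ by omitting the four rows of every floor with such a tile, and the two columns of every tower outside the $Z_i$ with such a tile.
At least $12m^4$ towers remain between any two $Z_i$ and at both ends.
Let $H_i$ be the slice of $W^*$ formed by the towers of $Z_i$ and one more on each side.

An \emph{$i$-walk} is an $M$-directed walk in $B-A$ that has both ends in $Z_i$, at least one end in its core, and no inner vertex in $Z_i$.
Let $G_i$ be the union of $H_i$, $Z_i$ and all $i$-walks.
By Lemma~\ref{lem:fan} and independence, the inner vertices of $i$-walks avoid $W^*$ and all $Z_j$.
The union of $Z_i$ and the $i$-walks is strongly connected and avoids $\Per(H_i)$.
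So $G_i$ is $M$-conformal and matching covered, it meets $W^*$ only in $H_i$, and $(G_i,H_i)$ is clean.

The graphs $G_i$ are disjoint.
Indeed, suppose an $i$-walk meets a $j$-walk with $j\neq i$, and by symmetry let the $i$-walk start in the core.
Following first the one and then the other leads from the core of $Z_i$ to $Z_j$ while avoiding $A$ and the fence of $Z_i$.
So $Z_i$ marks a tile of $Z_j$, which is false.

\paragraph{A Pfaffian zone}
Suppose that no $G_i$ is Pfaffian along $H_i$.
Apply Lemma~\ref{lem:cross} to each, where the entries and exits are the ends of the links of $W^*$ that enter and leave $H_i$.
Choose the band of $W^*$ so that it avoids the at most $141m^2$ excluded floors.
Label the floors $-m,\dots,-1$ `left' and the rest of the band `right'.

Send $m$ paths to the right on the floors $1,\dots,m$, turn them around behind the last $H_i$, and bring them back on the floors $-1,\dots,-m$.
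At any $H_i$ we can shift two consecutive outgoing paths to the entries of the two crossing paths, use the cross of $G_i$ for all paths that pass $H_i$, and shift back.
This exchanges the two paths and changes the matching only within $G_i$.
Every permutation of $m$ elements is a product of at most $m^2$ such exchanges.
So Lemma~\ref{lem:roots} gives a model grasped by $W^*\subseteq W$, a contradiction.
Hence some $G_i$ is Pfaffian along $H_i$.

\paragraph{The flat wall}
Let $H$ be a slice of $W^*$ formed by $r'$ columns of the core of $Z_i$, excluding the first and the last column of the core.
Put $P=\Per(H)$, and let $Q$ be another column of $H$.
Let $W'$ consist of the columns of $H$ and its rows with indices $0,13,26,\dots,13(2r'-1)$.
This is an $M$-conformal matching $r'$-wall in $W-A$.
Let $K$ be the union of the elementary components of $B-A-P$ that meet $H$, and let $G_0=K\cup H$.
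Every vertex of $H-P$ is tied to $Q$ in $H$, so every vertex of $K$ is tied to $Q$ in $G_0$.

\begin{claim}\label{cl:fence}
The graph $K$ avoids the fence of $Z_i$.
\end{claim}

Otherwise some vertex of $H-P$ has directed paths in $B-A-P$ both to and from the fence.
Shortest such paths are concatenations of $i$-walks, so they lie in $G_i$.
Each vertex of the fence is strongly connected in $Z_i-P$ to a column outside $H$.
Hence the vertices of some column $Q'$ of $H_i$ outside $H$ are tied to $Q$ in $G_i$.

Extend $W'$ to a wall $H'$ with all columns of $H_i$, as follows.
Prolong its row $R_j$ backwards along $P$ to $R_{j-4}$ and then along $R_{j-4}$.
Prolong it forwards along $P$ to $R_{j+4}$ and then along $R_{j+4}$.
Every cycle of $H'$ and every segment of $H'$ in $P$ meets five rows of $H_i$.
By i) and ii) of Lemma~\ref{lem:summand}, there is a planar graph $S$ containing a remnant of $H'$ such that $\widetilde Q$ and $\widetilde{Q'}$ lie in the same component of $S-\widetilde P$.
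But a wall has only one embedding in the sphere, and in it $\widetilde P$ separates these two columns.\hfill$\blacksquare$

\medskip
Now let $G_0\subseteq G\subseteq B[V(G_0)]$.
Then $G$ is strongly connected, so it is a $P$-base of $W'$.
Every edge of $G$ lies on a closed directed walk through the core, and so, by Claim~\ref{cl:fence}, on an $i$-walk.
Thus $G\subseteq G_i$, and $G$ is Pfaffian along $H$ by Observation~\ref{obs:hereditary}.

Apply Lemma~\ref{lem:summand} to $G$, $H$, $W'$ and $P$.
We obtain a Pfaffian host with a summand $S$ that contains a conformal remnant of $W'$.
By ii), all vertices of $S-\widetilde P$ lie in the component of $\widetilde Q$.
So in a plane drawing of $S$ the two perimeter faces of the remnant contain nothing but chords.
The pair $(G_0,H)$ is clean, so for $G=G_0$ there are no chords, by iii).
Hence $W'$ is $P$-flat in $B$ with respect to $A$, and Theorem~\ref{thm:induced} holds as well.

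Finally, if $r<5$, keep only the first $2r$ rows of $W'$ and $r$ of its columns, including both perimeter cycles.
The same bases, hosts and summands serve for this $r$-wall.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BJU} H.~Bruhn, F.~Joos, and A.~Ulmer. Connecting vertex sets to walls. arXiv:2606.23121, 2026.

\bibitem{Chu} J.~Chuzhoy. Improved bounds for the flat wall theorem. In \emph{SODA}, 2015. arXiv:1410.0276.

\bibitem{GKKK} A.~C. Giannopoulou, K.~Kawarabayashi, S.~Kreutzer, and O.~Kwon. The directed flat wall theorem. In \emph{SODA}, 2020.

\bibitem{GTW} A.~C. Giannopoulou, D.~M. Thilikos, and S.~Wiederrecht. Excluding single-crossing matching minors in bipartite graphs. arXiv:2212.09348, 2022.

\bibitem{GW} A.~C. Giannopoulou and S.~Wiederrecht. A flat wall theorem for matching minors in bipartite graphs. In \emph{STOC}, 2024. We refer to the version arXiv:2110.07553.

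\bibitem{GWtwo} A.~C. Giannopoulou and S.~Wiederrecht. Two disjoint alternating paths in bipartite graphs. arXiv:2110.02013, 2021.

\bibitem{HKKW} M.~Hatzel, K.~Kawarabayashi, S.~Kreutzer, and S.~Wiederrecht. A directed flat wall theorem excluding a crossrow grid. arXiv:2608.02997, 2026.

\bibitem{HRW} M.~Hatzel, R.~Rabinovich, and S.~Wiederrecht. Cyclewidth and the grid theorem for perfect matching width of bipartite graphs. In \emph{WG}, 2019.

\bibitem{KTW} K.~Kawarabayashi, R.~Thomas, and P.~Wollan. A new proof of the flat wall theorem. \emph{J. Combin. Theory Ser. B}, 129, 2018.

\bibitem{Lit} C.~H.~C. Little. A characterization of convertible $(0,1)$-matrices. \emph{J. Combin. Theory Ser. B}, 18, 1975.

\bibitem{Lov} L.~Lov\'asz. Matching structure and the matching lattice. \emph{J. Combin. Theory Ser. B}, 43, 1987.

\bibitem{LP} L.~Lov\'asz and M.~D. Plummer. \emph{Matching Theory}. AMS Chelsea Publishing, 2009.

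\bibitem{McC} W.~McCuaig. P\'olya's permanent problem. \emph{Electron. J. Combin.}, 11:R79, 2004.

\bibitem{RS} N.~Robertson and P.~D. Seymour. Graph minors. XIII. The disjoint paths problem. \emph{J. Combin. Theory Ser. B}, 63, 1995.

\bibitem{RST} N.~Robertson, P.~D. Seymour, and R.~Thomas. Permanents, Pfaffian orientations, and even directed circuits. \emph{Ann. of Math.}, 150, 1999.

\end{thebibliography}

\end{document}
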